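\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\trop}{\mathrm{trop}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{Main}{Main Theorem}
\newtheorem*{CorOne}{Corollary 1}
\newtheorem*{ThmProd}{Theorem~\ref{Product}}
\newtheorem*{ThmSkep}{Theorem~\ref{Skep}}
\newtheorem*{ThmNormal}{Theorem~\ref{Normal}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title[A birational LPP inequality]{Geometric skeps and a birational form of the inequality of Lam, Postnikov and Pylyavskyy}
\author{Claude}
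\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Speyer proved the conjecture of Lam, Postnikov and Pylyavskyy on the Schur positivity of $s_{\lambda'}s_{\mu'}-s_\lambda s_\mu$. We show that his theorem is the tropical limit of an exact identity for totally positive matrices. We construct a subtraction-free, volume preserving way to refactor a product of triangular matrices of shapes $\lambda$ and $\mu$ into matrices of any two shapes with the same product. The resulting change in the Berenstein--Kazhdan potential is a sum with one term for each positive root. Integrating this identity proves the Lam--Postnikov--Pylyavskyy inequality for $GL_n$ Whittaker functions.

The proof has two steps: a birational lift of Speyer's skeps, and a star--mesh elimination of half of their entries. We also show that the $q$-Whittaker analogue fails for every $0<q<1$, and we answer a question of Speyer in the negative.
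\end{abstract}

\maketitle

Fix $n\geq 2$. A \textbf{positive weight} is a vector $\lambda\in\RR_{>0}^n$. We multiply positive weights coordinatewise, and we identify them with diagonal matrices. For $1\le a<b\le n$, put
\[ \sigma_{ab}(\lambda,\mu):=\frac{\lambda_b}{\lambda_a}+\frac{\mu_b}{\mu_a}. \]
Write $(\lambda,\mu)\preceq(\lambda',\mu')$ if $\lambda\mu=\lambda'\mu'$ and $\sigma_{ab}(\lambda',\mu')\le\sigma_{ab}(\lambda,\mu)$ for all $a<b$. The product of the two summands of $\sigma_{ab}$ depends only on $\lambda\mu$. So these inequalities say that $\lambda'_a/\lambda'_b$ lies between $\lambda_a/\lambda_b$ and $\mu_a/\mu_b$.

After taking logarithms, this is the hypothesis of the Lam--Postnikov--Pylyavskyy (LPP) conjecture~\cite{LPP,DP}. That conjecture concerns partitions with $\lambda+\mu=\lambda'+\mu'$ such that each $\lambda'_a-\lambda'_b$ lies between $\lambda_a-\lambda_b$ and $\mu_a-\mu_b$, and it asserts that $c_{\lambda\mu}^\nu\le c_{\lambda'\mu'}^\nu$ for all partitions $\nu\in\ZZ^n$. It was proved by Speyer~\cite{Sp}. Le and Nguyen~\cite{LN} extended it to skew shapes. Liu~\cite{Liu} gave a four functions version, following work of Chan, Chen, Pak and Soskin~\cite{CCPS}. Fei~\cite[Theorem C]{Fei} extended it to affine type $A$, and also realized it by a piecewise linear injection.

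We lift the inequality from tableaux to matrices. For an $n\times n$ matrix $x$, let $x[l;k]$ be the minor in rows $l+1,\dots,l+k$ and the last $k$ columns, with $x[l;0]=1$. Put $D_k=x[0;k]$. Let $D_k'$ be the minor obtained from $D_k$ by using row $k+1$ in place of row $k$, and let $D_k''$ be obtained by using column $n-k$ in place of column $n-k+1$. When all $D_k$ are nonzero, the \textbf{shape} and the Berenstein--Kazhdan \textbf{potential}~\cite{BK} of $x$ are
\[ \sh(x):=\Big(\frac{D_1}{D_0},\dots,\frac{D_n}{D_{n-1}}\Big), \qquad f(x):=\sum_{k=1}^{n-1}\frac{D_k'+D_k''}{D_k}. \]
Let $X_\lambda$ be the set of upper triangular matrices of shape $\lambda$ with all $x[l;k]>0$. The minors $x[l;k]$ with $l,k\geq1$ are coordinates on $X_\lambda$. By \textbf{volume} we mean Lebesgue measure in the logarithms of the coordinates.

\begin{Main}
Let $\lambda,\mu,\lambda',\mu'$ be positive weights with $\lambda\mu=\lambda'\mu'$. There is a volume preserving bijection $(x_1,x_2)\mapsto(x_1',x_2')$ from $X_\lambda\times X_\mu$ to $X_{\lambda'}\times X_{\mu'}$ such that $x_1'x_2'=x_1x_2$ and
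\[ f(x_1)+f(x_2)-f(x_1')-f(x_2')=\sum_{a<b}C_{ab}\,\big(\sigma_{ab}(\lambda,\mu)-\sigma_{ab}(\lambda',\mu')\big). \]
Here the $C_{ab}$ are strictly positive functions of $(x_1,x_2)$ which do not depend on $(\lambda',\mu')$. The bijection, its inverse and the $C_{ab}$ are given by subtraction-free rational expressions. In particular, if $(\lambda,\mu)\preceq(\lambda',\mu')$, then the bijection never increases the total potential.
\end{Main}

Tropicalizing our construction recovers Speyer's theorem (Corollary~\ref{Tropical}). Integrating it gives a new inequality. For $h\in\CC^n$, put
\[ \psi_\lambda(h):=\int_{X_\lambda}x_{11}^{h_1}\cdots x_{nn}^{h_n}\,e^{-f(x)}. \]
This is Givental's integral~\cite{Gi,GKLO} for the $GL_n$ \textbf{Whittaker function}, the eigenfunction of the quantum Toda lattice. It is the geometric counterpart of the Schur polynomial~\cite{Lam}. Below, $\nu$ runs over positive weights with $\prod_a\nu_a=\prod_a\lambda_a\mu_a$, and $d\nu=\prod_{a<n}d\nu_a/\nu_a$.

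\begin{CorOne}
If $(\lambda,\mu)\preceq(\lambda',\mu')$, then there is a function $E\geq0$ such that
\[ \psi_{\lambda'}(h)\psi_{\mu'}(h)-\psi_\lambda(h)\psi_\mu(h)=\int E(\nu)\,\psi_\nu(h)\,d\nu \qquad\text{for all } h\in\CC^n. \]
If $\sigma_{ab}(\lambda',\mu')<\sigma_{ab}(\lambda,\mu)$ for some $a<b$, then $E$ is positive everywhere.
\end{CorOne}

In fact, for fixed $\lambda\mu$, the structure constants of Whittaker functions are the Laplace transform of a positive measure in the variables $\sigma_{ab}$ (Corollary~\ref{Laplace}).

Whittaker functions are limits of $q$-Whittaker polynomials as $q\to1$, and Schur polynomials are the case $q=0$; see~\cite{BC}. One cannot obtain Corollary~1 by deforming Speyer's theorem along this family, because the inequality is false for every $q$ in between (Example~\ref{qFails}).

The conjecture of Chari, Fourier and Sagaki~\cite{CFS} asks for the LPP inequality for every simple Lie algebra. We do not prove it. Everything in this paper concerns $GL_n$.

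\section{Minors and admissible changes of coordinates}

We first check that the minors $x[l;k]$ are coordinates. For $k\geq1$, the minor $x[l;k]$ equals $x_{l+1,n-k+1}\,x[l+1;k-1]$ plus a polynomial in the other entries weakly below and to the right of $x_{l+1,n-k+1}$. We can therefore solve for the entries one at a time. So any positive values of the $x[l;k]$, for $k\geq1$ and $l+k\le n$, come from a unique upper triangular matrix.

Write $x(I,J)$ for the minor with row set $I$ and column set $J$, and write $[a,b]$ for an interval of integers. For $k<n$ and a set $J$ of $i$ columns, with $1\le i\le k$, put
\[ \phi_k(J):=\frac{x([k-i+1,k-1]\cup\{k+1\},\,J)}{x([k-i+1,k],\,J)},\qquad \phi_k(\emptyset):=0. \]

\begin{lemma}\label{Telescope}
Let $J\subset J'$, with $|J|=i$ and $|J'|=i+1\le k$. If the denominators are nonzero, then
\[ \phi_k(J')-\phi_k(J)=\frac{x([k-i+1,k+1],J')\;x([k-i,k-1],J)}{x([k-i,k],J')\;x([k-i+1,k],J)}. \]
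\end{lemma}

\begin{proof}
For $i=0$ this is the definition. Otherwise put $S=[k-i+1,k-1]$ and $(a,b,c)=(k-i,k,k+1)$. Writing unions by juxtaposition, the claim is
\[ x(Sac,J')\,x(Sb,J)=x(Sab,J')\,x(Sc,J)+x(Sbc,J')\,x(Sa,J). \]
This is the three term Pl\"ucker relation, after we append the unit vector supported on $J'\setminus J$ as a last row.
\end{proof}

The next lemma is standard; it identifies $X_\lambda$ with the space of geometric Gelfand--Tsetlin patterns.

\begin{lemma}\label{GT}
For $x\in X_\lambda$ and $1\le k\le m\le n$, put $z_{m,k}=x[n-m;k]/x[n-m;k-1]$. Then $z_{n,k}=\lambda_k$, the product $\prod_kz_{m,k}$ is the product of the last $m$ diagonal entries of $x$, and
\[ f(x)=\sum_{1\le k\le m<n}\Big(\frac{z_{m,k}}{z_{m+1,k}}+\frac{z_{m+1,k+1}}{z_{m,k}}\Big). \]
Each $D_k'/D_k$ and each $D_k''/D_k$ is the sum of some of these terms.
\end{lemma}

\begin{proof}
The first two claims are immediate. Apply Lemma~\ref{Telescope} with $J$ and $J'$ the last $i$ and the last $i+1$ columns. The right hand side is $z_{m,i+1}/z_{m+1,i+1}$, with $m=n-k+i$. Summing over $0\le i<k$ gives $D_k'/D_k$.

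Next, let $\theta_l\,x[l;k]$ be the minor obtained from $x[l;k]$ by using column $n-k$ in place of column $n-k+1$. Then $\theta_0=D_k''/D_k$, and $\theta_{n-k}=0$ by triangularity. Apply the Desnanot--Jacobi identity to $x[l;k+1]$, using its first and last rows and its first two columns. It gives
\[ \theta_l-\theta_{l+1}=\frac{x[l;k+1]\,x[l+1;k-1]}{x[l;k]\,x[l+1;k]}=\frac{z_{m+1,k+1}}{z_{m,k}},\qquad m=n-l-1. \]
Now sum over $0\le l<n-k$. As $k$ varies, every term in the statement occurs once.
\end{proof}

\begin{remark}\label{Growth}
Both $z_{m,k}/\lambda_k$ and $\lambda_{k+n-m}/z_{m,k}$ are products of $n-m$ terms of $f$. So $f$ grows exponentially in the logarithmic coordinates on $X_\lambda$. In particular, the integral $\psi_\lambda(h)$ converges absolutely for all $h$.
\end{remark}

\begin{definition}
An expression is \textbf{subtraction-free} if it is built from variables and $1$ using $+$, $\times$ and $\div$. Its \textbf{tropicalization} replaces these by $0$, $\max$, $+$ and $-$ respectively. A change of coordinates on $\RR_{>0}^N$ is \textbf{admissible} if it is a composition of moves which replace one coordinate $y$ by $Py$ or $P/y$. Here $P$ must be subtraction-free in the other coordinates and in any parameters present.
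\end{definition}

An admissible map is a volume preserving bijection with admissible inverse, and it tropicalizes to a bijection of $\ZZ^N$. These facts are clear for a single move. Two subtraction-free expressions for the same function have the same tropicalization, as one sees by substituting powers of a large number.

\begin{lemma}\label{Sweep}
Consider finitely many variables, each with an integer height. Suppose they are partitioned into \textbf{stacks}, and the heights in each stack form a progression with step $2$. For each two variables $y,y'$ of heights $t-1,t+1$ in one stack, impose a relation $yy'=P$, where $P$ is a subtraction-free polynomial in the variables of height $t$. Let $S_t$ contain, from each stack, the variable whose height is nearest to $t+\frac12$.

Then positive values on one $S_t$ extend to a unique solution. This solution is positive, and its values on any two of the sets $S_t$ are related admissibly.
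\end{lemma}

\begin{proof}
Both $S_{t-1}$ and $S_t$ contain all variables of height $t$. They differ exactly in the stacks which contain both of the heights $t\pm1$, and there they differ by the moves $y'=P/y$. Each relation is used in exactly one such step.
\end{proof}

\section{Overview of the proof}

Throughout, $\pi=\lambda\mu$. Our aim is to find coordinates on $X_\lambda\times X_\mu$ in which the product $x_1x_2$ involves the weights only through $\pi$, and the potential involves them only through $\pi$ and the $\sigma_{ab}$. The theorems stated here carry the numbers of the places where they are proved.

Let $U$ be the set of upper unitriangular matrices $u$ with all $u[l;k]>0$. Its coordinates are the $u[l;k]$ with $k\geq1$ and $l+k<n$. Define
\begin{equation}\label{Wdef}
W_{\lambda\mu}(u):=\sum_{k=1}^{n-1}\Big(u_{k,k+1}+\frac{\lambda_{k+1}}{\lambda_k}\frac{D_k'(u)}{D_k(u)}+\frac{\mu_{k+1}}{\mu_k}\frac{D_k''(u)}{D_k(u)}\Big).
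\end{equation}
We start from the geometric Littlewood--Richardson rule.

\begin{ThmProd}
There is an admissible bijection $(x_1,x_2)\mapsto(u,x_1x_2)$ from $X_\lambda\times X_\mu$ to $\{(u,x):u\in U,\ x\in X_{\pi\,\sh(u)}\}$, under which $f(x_1)+f(x_2)=f(x)+W_{\lambda\mu}(u)$.
\end{ThmProd}

This theorem is not new. The function $W$ is the central charge of Berenstein and Kazhdan~\cite{BK} and the potential of Goncharov and Shen~\cite{GS}; for the integrated form, see Chhaibi~\cite{Ch}. We include a proof because we need it in specific coordinates.

We next change coordinates on $U$. Following~\cite{Sp}, let $\Delta=\{(i,j)\in\ZZ_{\geq0}^2:i+j\le n\}$. Let $\Delta^+$ be the subset where $i+j\equiv n \bmod 2$, and let $\Delta^-$ be its complement. Call $(i,j)$ a \textbf{wall point} if $ij=0$, and an \textbf{inner point} otherwise. For $v=(i,j)\in\Delta^-$, put
\[ \kappa(v):=\tfrac12(n+1+i-j). \]
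Then $\kappa$ restricts to a bijection from the wall points of $\Delta^-$ to $[1,n]$.

For $u\in U$, $(i,j)\in\Delta$ and $0\le l\le n-i-j$, put
\[ T(i,j,t):=u\big([l+1,l+i],\ [l+j+1,l+j+i]\big),\qquad t=2l-(n-i-j). \]
This is a solid minor of size $i$, lying $j$ steps above the diagonal. The parameter $t$ is zero when the minor is centered on the antidiagonal. Note that $T=1$ over wall points.

\begin{definition}
The \textbf{geometric skep} of $(u,\lambda)$ consists of the \textbf{even half} $g_p=T(p,0)$, for $p\in\Delta^+$, and the \textbf{odd half} $y_v=\lambda_{\kappa(v)}T(v,1)$, for $v\in\Delta^-$.
\end{definition}

Thus $g_{k,n-k}=D_k(u)$, and the wall values of the odd half are $\lambda_1,\dots,\lambda_n$.

\begin{definition}
An expression $c_0+\sum_{v\neq v'}c_{vv'}\,y_v/y_{v'}$ is \textbf{reversible}, with positive \textbf{masses} $M_v$, if $M_vc_{vv'}=M_{v'}c_{v'v}$ for all $v\neq v'$. Each coefficient must be zero or subtraction-free in variables other than the $y_v$. The \textbf{graph} of the expression joins $v$ to $v'$ when $c_{vv'}\neq0$.
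\end{definition}

\begin{ThmSkep}
The inner entries of the geometric skep are admissible coordinates on $U$. In these coordinates $W_{\lambda\mu}$ is reversible in the odd half, with coefficients depending only on $g$ and $\pi$. Its graph joins the diagonally adjacent points of $\Delta^-$, and a wall point $v$ has mass $\pi_{\kappa(v)}$.
\end{ThmSkep}

Speyer sums over the odd half of a skep and applies the Ahlswede--Daykin inequality. We instead remove the inner odd variables by admissible moves which preserve reversibility (Lemma~\ref{StarMesh}). What remains is a reversible expression in $\lambda_1,\dots,\lambda_n$ alone. This gives the following normal form, from which all of our positive results follow.

\begin{ThmNormal}
Fix $\pi$. Let $Y_\pi$ be the space of triples $(g,r,x)$, where $g$ and $r$ are positive functions on the inner points of $\Delta^+$ and $\Delta^-$ respectively, and $x\in X_\nu$ with $\nu_1\cdots\nu_k=\pi_1\cdots\pi_k\,g_{k,n-k}$ and $g_{n,0}=1$. There are subtraction-free expressions $C_0$ and $C_{ab}$ in $(g,r,\pi)$ with the following property. Whenever $\lambda\mu=\pi$, there is an admissible bijection $\Phi_{\lambda\mu}:X_\lambda\times X_\mu\to Y_\pi$, with $x=x_1x_2$, under which
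\[ f(x_1)+f(x_2)=f(x)+C_0+\sum_{a<b}C_{ab}\,\sigma_{ab}(\lambda,\mu). \]
\end{ThmNormal}

\begin{example}
Let $n=3$, and write $\alpha=u_{12}$, $\beta=u_{23}$. The inner entries of the geometric skep are $g_{12}=u_{13}$, $g_{21}=\alpha\beta-u_{13}$ and $y_{11}=\lambda_2\beta$. We have
\[ W_{\lambda\mu}=\beta\Big(1+\frac{\lambda_2}{\lambda_1g_{12}}+\frac{\mu_3}{\mu_2g_{21}}\Big)+\alpha\Big(1+\frac{\mu_2}{\mu_1g_{12}}+\frac{\lambda_3}{\lambda_2g_{21}}\Big). \]
Call the first summand $r$, and use it as a coordinate in place of $y_{11}$. Since $\alpha\beta=g_{12}+g_{21}$,
\[ W_{\lambda\mu}=r+\frac{g_{12}+g_{21}}{r}\Big(1+\frac{\pi_2}{\pi_1g_{12}^2}+\frac{\pi_3}{\pi_2g_{21}^2}+\frac{\sigma_{12}}{g_{12}}+\frac{\sigma_{23}}{g_{21}}+\frac{\sigma_{13}}{g_{12}g_{21}}\Big). \]
Only simple roots occur in~\eqref{Wdef}. The term $\sigma_{13}$ is created by the elimination.
\end{example}

Sections~\ref{SecProduct}, \ref{SecSkep} and~\ref{SecStar} carry out these three steps. Section~\ref{SecFinish} proves the Main Theorem and its corollaries. Section~\ref{SecFail} contains the two counterexamples.

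\section{Four flags, the octahedron recurrence, and proof of Theorem~\ref{Product}}\label{SecProduct}

The use of the octahedron recurrence in the next proof follows Knutson, Tao and Woodward~\cite{KTW}, and Fock and Goncharov~\cite{FG}.

\begin{theorem}\label{Product}
There is an admissible bijection $(x_1,x_2)\mapsto(u,x_1x_2)$ from $X_\lambda\times X_\mu$ to $\{(u,x):u\in U,\ x\in X_{\pi\,\sh(u)}\}$, under which $f(x_1)+f(x_2)=f(x)+W_{\lambda\mu}(u)$.
\end{theorem}

The coordinates on the target are those of $u$, together with the $x[l;k]$ for $l,k\geq1$.

\begin{proof}
Let $w$ be the antidiagonal permutation matrix and let $\epsilon=\mathrm{diag}(1,-1,1,\dots)$. Then $D_k(\epsilon w)=1$ for all $k$. Gaussian elimination gives unique lower unitriangular matrices $L_1,\dots,L_4$ with
\[ x_1=L_1\,\lambda\epsilon w\,L_2,\qquad x_2=L_3\,\mu\epsilon w\,L_4. \]
Define $u:=wL_2L_3w$, which is upper unitriangular. Put $x=x_1x_2$ and $\widetilde\mu=w\mu w$. As $w\epsilon w=(-1)^{n-1}\epsilon$, we have
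\[ x=L_1\,Z\,L_4,\qquad Z:=(-1)^{n-1}\,\epsilon\,(\lambda u\widetilde\mu)\,\epsilon. \]

\textbf{Step 1: the change of coordinates.} For nonnegative integers with $l+k+j+i=n$, let $H(l,k,j,i)$ be the determinant whose columns are, in order,
\[ e_1,\dots,e_l;\quad\text{the last $k$ columns of $x$};\quad\text{the last $j$ columns of $x_1$};\quad e_{n-i+1},\dots,e_n. \]
We claim that its values on the four faces of this tetrahedron are
\begin{align}
H(l,0,j,i)&=x_1[l;j], & H(l,k,j,0)&=x_1[l;n-l]\;x_2[l;k],\label{Low}\\
H(l,k,0,i)&=x[l;k], & H(0,k,j,i)&=\lambda_1\cdots\lambda_{j+k}\;\mu_1\cdots\mu_k\;u[j;k].\label{High}
\end{align}
The two formulas on the left are clear. For the second formula of~\eqref{Low}, multiply all columns by the upper triangular matrix $x_1^{-1}$.

For the second formula of~\eqref{High}, note that right multiplication by a lower unitriangular matrix does not change the wedge of the last $k$ columns. So, after multiplying all columns by $L_1^{-1}$, we may replace $x$ by $Z$ and $x_1$ by $\lambda\epsilon w$, while keeping $e_{n-i+1},\dots,e_n$. The wedge of the last $j$ columns of $\lambda\epsilon w$ is $\lambda_1\cdots\lambda_j\,e_1\wedge\dots\wedge e_j$. Hence $H(0,k,j,i)=(-1)^{jk}\lambda_1\cdots\lambda_j\,Z[j;k]$. Moreover
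\[ Z[j;k]=(-1)^{k(n-1)+ki}\,\lambda_{j+1}\cdots\lambda_{j+k}\;\mu_1\cdots\mu_k\;u[j;k]. \]
The total exponent of $-1$ is $k(2n-k-1)$, which is even. This proves the claim.

When $l+k+j+i=n-2$, the three term Pl\"ucker relation gives
\begin{multline*}
H(l{+}1,k,j{+}1,i)\,H(l,k{+}1,j,i{+}1)\\
=H(l{+}1,k{+}1,j,i)\,H(l,k,j{+}1,i{+}1)+H(l{+}1,k,j,i{+}1)\,H(l,k{+}1,j{+}1,i).
\end{multline*}
Apply Lemma~\ref{Sweep}, with height $k+i$ and with stacks the lines in direction $(-1,1,-1,1)$. The bottoms of the stacks are the points in~\eqref{Low}, and the tops are the points in~\eqref{High}. The points on the three edges $k=j=0$, $l=k=0$ and $l=i=0$ are stacks of size one. Their values are monomials in $\lambda$ and $\mu$, and we treat them as parameters.

By~\eqref{Low}, the other bottom values are admissible coordinates on $X_\lambda\times X_\mu$. Lemma~\ref{Sweep} shows that $H$ is positive, and that the other top values are again admissible coordinates. By~\eqref{High}, these are the coordinates of $u$, rescaled by monomials in the parameters, together with the $x[l;k]$ for $l,k\geq1$. Comparing the two formulas of~\eqref{High} at $l=j=0$ gives $\sh(x)=\pi\,\sh(u)$.

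\textbf{Step 2: the potential.} For $L$ lower unitriangular, let $\chi(L)$ be the sum of its subdiagonal entries. Left multiplication by $L$ fixes $D_k$ and $D_k''$, and adds $L_{k+1,k}D_k$ to $D_k'$. Right multiplication by $L$ fixes $D_k$ and $D_k'$, and adds $L_{n-k+1,n-k}D_k$ to $D_k''$. So either operation adds $\chi(L)$ to $f$. Since $f(\lambda\epsilon w)=0$, we obtain
\[ f(x_1)+f(x_2)=\chi(L_1)+\chi(L_4)+\sum_ku_{k,k+1},\qquad f(x)=\chi(L_1)+\chi(L_4)+f(Z). \]
Scalars do not change $f$, and conjugation by $\epsilon$ negates it. So $f(Z)=-f(\lambda u\widetilde\mu)$. Finally, $\sum_ku_{k,k+1}+f(\lambda u\widetilde\mu)$ is exactly~\eqref{Wdef}.
\end{proof}

\section{The potential of a geometric skep}\label{SecSkep}

The Desnanot--Jacobi identity gives, for inner points $(i,j)$ and whenever the left side is defined,
\begin{equation}\label{Oct}
T(i,j,t{-}1)\,T(i,j,t{+}1)=T(i{+}1,j,t)\,T(i{-}1,j,t)+T(i,j{+}1,t)\,T(i,j{-}1,t).
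\end{equation}
This is a birational form of the recurrence of Henriques and Kamnitzer~\cite{HK}, whose middle slice Speyer uses to define skeps. In particular, for $v\in\Delta^-$, the product $m_v:=T(v,1)T(v,-1)$ is a function of the even half:
\[ m_{ij}=\begin{cases}g_{i+1,j}\,g_{i-1,j}+g_{i,j+1}\,g_{i,j-1}&(i,j)\text{ inner},\\ 1&\text{otherwise.}\end{cases} \]

A unit square with corners in $\Delta$ has two corners $p,p'\in\Delta^+$ and two corners $v,v'\in\Delta^-$. We always let $v$ be the one with the larger first coordinate.

\begin{lemma}\label{Squares}
Let $c_0=g_{11}$ if $n$ is even, and $c_0=0$ if $n$ is odd. Then
\[ W_{\lambda\mu}=c_0+\sum_{\text{unit squares}}\frac{1}{g_pg_{p'}}\Big(\frac{\lambda_{\kappa(v)}}{\lambda_{\kappa(v')}}\,T(v,1)\,T(v',-1)+\frac{\mu_{\kappa(v)}}{\mu_{\kappa(v')}}\,T(v,-1)\,T(v',1)\Big). \]
\end{lemma}

\begin{proof}
The minors $T(i,j,n-i-j)=u[n-i-j;i]$ are positive. So all values of $T$ are positive, by~\eqref{Oct} and Lemma~\ref{Sweep}. We will use the reflection of $u$ in its antidiagonal. It sends $T(i,j,t)$ to $T(i,j,-t)$, exchanges $D_k'$ with $D_k''$, and exchanges $u_{k,k+1}$ with $u_{n-k,n-k+1}$. For a given $k$, put $J_i=[n-k+1,n-k+i]$.

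\textbf{Case 1:} squares whose lower left corner $(i,j)$ is in $\Delta^+$. Fix $1\le k<n$, and consider the diagonal $i-j=2k-n$. Along it, $u([k-i+1,k],J_i)=g_{ij}$. Lemma~\ref{Telescope} gives
\[ \phi_k(J_{i+1})-\phi_k(J_i)=\frac{T(i+1,j,1)\,T(i,j+1,-1)}{g_{i+1,j+1}\,g_{ij}}\qquad\text{for }\max(0,2k-n)\le i<k. \]
We have $\phi_k(J_k)=D_k'/D_k$. At the smallest value of $i$ we have $\phi_k(J_i)=0$: either $J_i$ is empty, or it ends in column $k$ and row $k+1$ of $u$ vanishes on it. Summing over $i$,
\[ \frac{D_k'}{D_k}=\sum\frac{T(v,1)\,T(v',-1)}{g_pg_{p'}},\qquad\text{and by reflection}\qquad\frac{D_k''}{D_k}=\sum\frac{T(v,-1)\,T(v',1)}{g_pg_{p'}}. \]
The sums are over the squares on this diagonal, and these have $\kappa(v)=k+1$ and $\kappa(v')=k$. As $k$ varies, each square of Case~1 occurs once. So these squares account for the second and third terms of~\eqref{Wdef}.

\textbf{Case 2:} squares whose lower left corner $(i,j)$ is in $\Delta^-$. These have $\kappa(v)=\kappa(v')$. Fix $k$ with $n/2<k<n$, and put $s=2k-n$. The minor of $u$ in rows $J_i$ and columns $[k-i+1,k]$ is $g_{i,s-i}$. Apply Lemma~\ref{Telescope} to the transpose of $u$. For $i+j=s-1$, it gives
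\[ \phi_k(J_{i+1})-\phi_k(J_i)=\frac{T(i+1,j+1,1)\,T(i,j,-1)}{g_{i+1,j}\,g_{i,j+1}}. \]
Here $\phi_k(J_0)=0$, and $\phi_k(J_s)=u_{k,k+1}$ because $u$ is unitriangular. Therefore
\[ u_{k,k+1}=\sum\frac{T(v,1)\,T(v',-1)}{g_pg_{p'}},\qquad\text{and by reflection}\qquad u_{n-k,n-k+1}=\sum\frac{T(v,-1)\,T(v',1)}{g_pg_{p'}}. \]
The sums are over the squares with $i+j=s-1$. As $k$ varies, each square of Case~2 occurs once. This accounts for all superdiagonal entries of $u$, except for $u_{n/2,n/2+1}=g_{11}$ when $n$ is even.
\end{proof}

\begin{theorem}\label{Skep}
The inner entries of the geometric skep are admissible coordinates on $U$. In these coordinates $W_{\lambda\mu}$ is reversible in the odd half, with coefficients depending only on $g$ and $\pi$. Its graph joins the diagonally adjacent points of $\Delta^-$, and a wall point $v$ has mass $\pi_{\kappa(v)}$.
\end{theorem}

\begin{proof}
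Apply Lemma~\ref{Sweep} to~\eqref{Oct}, with one stack over each inner point. The tops of the stacks are the original coordinates on $U$, and $S_0$ consists of the $T(p,0)$ and the $T(v,1)$. Multiplying $T(v,1)$ by $\lambda_{\kappa(v)}$ is admissible. This proves the first claim.

In Lemma~\ref{Squares}, substitute $T(v,-1)=m_v/T(v,1)$, then $T(v,1)=y_v/\lambda_{\kappa(v)}$, and likewise for $v'$. The contribution of a square becomes $c_{vv'}\,y_v/y_{v'}+c_{v'v}\,y_{v'}/y_v$, where
\[ c_{vv'}=\frac{m_{v'}}{g_pg_{p'}},\qquad c_{v'v}=\frac{\pi_{\kappa(v)}}{\pi_{\kappa(v')}}\,\frac{m_v}{g_pg_{p'}}. \]
Each diagonally adjacent pair in $\Delta^-$ belongs to exactly one unit square of $\Delta$. With $M_v:=\pi_{\kappa(v)}m_v$, we have $M_vc_{vv'}=M_{v'}c_{v'v}$.
\end{proof}

\section{Eliminating a variable preserves reversibility}\label{SecStar}

\begin{lemma}\label{StarMesh}
Let $W$ be reversible in $(y_v)_{v\in V}$, and let $o\in V$ have at least one neighbor. There is an admissible move, replacing $y_o$ by a new coordinate $r_o$, after which $W$ is reversible in $(y_v)_{v\neq o}$ with the same masses. The new coefficients depend only on the old coefficients and $r_o$, and the new constant term is nonzero. The new graph is obtained by deleting $o$ and joining all pairs of its neighbors.
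\end{lemma}

\begin{proof}
Put $r_o:=y_o\sum_{v'\neq o}c_{ov'}/y_{v'}$. The terms of $W$ which involve $y_o$ add up to
\[ r_o+\frac1{y_o}\sum_{v\neq o}c_{vo}\,y_v=r_o+\frac1{r_o}\sum_{v,v'\neq o}c_{vo}\,c_{ov'}\,\frac{y_v}{y_{v'}}. \]
So the new coefficients are
\[ \widetilde c_0=c_0+r_o+\frac{1}{r_o}\sum_{v\neq o}c_{vo}c_{ov},\qquad \widetilde c_{vv'}=c_{vv'}+\frac{c_{vo}c_{ov'}}{r_o}. \]
Reversibility persists because $M_vc_{vo}c_{ov'}=M_oc_{ov}c_{ov'}$ is symmetric in $v$ and $v'$.
\end{proof}

\begin{remark}
The rule for $\widetilde c_{vv'}$ is the star--mesh transformation of electrical networks. A closely related substitution appears in work of Sabot, Tarr\`es and Zeng~\cite{STZ}. Its tropicalization resembles Stanley's transfer map from the order polytope to the chain polytope~\cite{St}.
\end{remark}

\section{Proofs of Theorem~\ref{Normal}, the Main Theorem and Corollary 1}\label{SecFinish}

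Recall the space $Y_\pi$ from Section~2.

\begin{theorem}\label{Normal}
There are subtraction-free expressions $C_0$ and $C_{ab}$ in $(g,r,\pi)$ with the following property. Whenever $\lambda\mu=\pi$, there is an admissible bijection $\Phi_{\lambda\mu}:X_\lambda\times X_\mu\to Y_\pi$, with $x=x_1x_2$, under which
\begin{equation}\label{NF}
f(x_1)+f(x_2)=f(x)+C_0+\sum_{a<b}C_{ab}\,\sigma_{ab}(\lambda,\mu).
\end{equation}
\end{theorem}

\begin{proof}
By Theorems~\ref{Product} and~\ref{Skep}, the inner entries of $(g,y)$ and the coordinates of $x$ are admissible coordinates on $X_\lambda\times X_\mu$. In them, $f(x_1)+f(x_2)-f(x)=W_{\lambda\mu}$ is reversible.

In its graph, every point of $\Delta^-$ can be joined to the line $i+j=n-1$ by steps $(1,1)$, and each such step lands on an inner point. That line is a path whose only wall points are its two ends. So the graph is connected, and any two wall points are joined by a path with no other wall points.

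Apply Lemma~\ref{StarMesh} to the inner points of $\Delta^-$, in an order fixed once and for all. The graph stays connected, so the lemma applies at each step. This defines $r$, and hence $\Phi_{\lambda\mu}$. Only the wall variables $\lambda_1,\dots,\lambda_n$ remain, and the final graph is complete. Thus
\[ W_{\lambda\mu}=C_0+\sum_{a\neq b}c_{ab}\,\frac{\lambda_a}{\lambda_b},\qquad\text{with}\quad\pi_ac_{ab}=\pi_bc_{ba}, \]
where all $c_{ab}$ are subtraction-free in $(g,r,\pi)$. So is $C_0$: it equals $g_{11}$ if $n=2$, and otherwise at least one elimination has occurred. For $a<b$, we have
\[ c_{ab}\frac{\lambda_a}{\lambda_b}=c_{ba}\,\frac{\pi_b\lambda_a}{\pi_a\lambda_b}=c_{ba}\,\frac{\mu_b}{\mu_a}. \]
So~\eqref{NF} holds with $C_{ab}:=c_{ba}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Take the bijection $\Phi_{\lambda'\mu'}^{-1}\circ\Phi_{\lambda\mu}$. It is admissible, and it preserves $g$, $r$ and $x$. Subtract the two instances of~\eqref{NF}.
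\end{proof}

\begin{cor}\label{Laplace}
For each $\pi$ and $\nu$ with $\prod_a\nu_a=\prod_a\pi_a$, there is a nonzero positive measure $\eta_{\pi,\nu}$ on $\RR_{>0}^{\binom n2}$ with the following property. Whenever $\lambda\mu=\pi$, the integral
\[ K_{\lambda\mu}^\nu:=\int\exp\Big(-\sum_{a<b}t_{ab}\,\sigma_{ab}(\lambda,\mu)\Big)\,d\eta_{\pi,\nu}(t) \]
is finite, and
\[ \psi_\lambda(h)\,\psi_\mu(h)=\int K_{\lambda\mu}^\nu\,\psi_\nu(h)\,d\nu\qquad\text{for all } h\in\CC^n. \]
\end{cor}

\begin{proof}
Fixing $\nu$ is the same as fixing the $g_{k,n-k}$, and the volume in these coordinates is $d\nu$. Take $e^{-C_0}$ times the volume in the remaining coordinates of $(g,r)$, and let $\eta_{\pi,\nu}$ be its pushforward under $(C_{ab})_{a<b}$.

None of the moves in Theorem~\ref{Skep} or Lemma~\ref{StarMesh} changes the $g_{k,n-k}$. So $K_{\lambda\mu}^\nu$ is the integral of $e^{-W_{\lambda\mu}}$ over $U\cap X_{\nu/\pi}$, which is a coordinate subspace of $X_{\nu/\pi}$ in logarithmic coordinates. By~\eqref{Wdef} and Lemma~\ref{GT}, we have $W_{\lambda\mu}\geq cf$ on $U$, for some constant $c>0$. Remark~\ref{Growth} then shows that $K_{\lambda\mu}^\nu$ is finite.

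Now write $\psi_\lambda(h)\psi_\mu(h)$ as an absolutely convergent integral over $X_\lambda\times X_\mu$, and change variables by $\Phi_{\lambda\mu}$. The diagonal of $x$ is the product of the diagonals of $x_1$ and $x_2$. So, by~\eqref{NF}, the integral over $x\in X_\nu$ contributes $\psi_\nu(h)$, and the integral over $(g,r)$ with $\nu$ fixed contributes $K_{\lambda\mu}^\nu$.
\end{proof}

\begin{proof}[Proof of Corollary 1]
Take $E(\nu)=K_{\lambda'\mu'}^\nu-K_{\lambda\mu}^\nu$. Both terms are integrals against the same nonzero measure, and the integrand is strictly decreasing in each $\sigma_{ab}$.
\end{proof}

\begin{example}
For $n=2$, we get $K_{\lambda\mu}^\nu=\exp(-g-\sigma_{12}/g)$, with $g=\nu_1/\pi_1$. This is H.~M.~Macdonald's classical formula for the product of two $K$-Bessel functions.
\end{example}

\begin{remark}
Corollary~\ref{Laplace} also gives inequalities with more than two terms. Suppose that $\lambda^j\mu^j=\pi$ for $j=1,\dots,N$. Let $\alpha_j$ be real numbers such that
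\[ \sum_j\alpha_j\exp\Big(-\sum_{a<b}t_{ab}\,\sigma_{ab}(\lambda^j,\mu^j)\Big)\geq0\qquad\text{for all } t\in\RR_{>0}^{\binom n2}. \]
Then $\sum_j\alpha_j\psi_{\lambda^j}\psi_{\mu^j}$ is an integral of Whittaker functions against a nonnegative density.
\end{remark}

We now return to partitions. The next corollary contains Speyer's theorem; compare also~\cite[Theorem C]{Fei}. We record it to show that the discrete inequality comes from the same identity~\eqref{NF}.

\begin{cor}\label{Tropical}
Let $\lambda,\mu,\nu$ be partitions in $\ZZ^n$, with $\pi=\lambda+\mu$ and $|\nu|=|\pi|$. Then $c_{\lambda\mu}^\nu$ is the number of integer arrays $(g,r)$ such that $g_{k,n-k}=\sum_{a\le k}(\nu_a-\pi_a)$ for $1\le k<n$, and
\[ C_0^{\trop}\le0,\qquad C_{ab}^{\trop}\le\min(\lambda_a-\lambda_b,\ \mu_a-\mu_b)\quad\text{for all } a<b. \]
In particular, $c_{\lambda\mu}^\nu\le c_{\lambda'\mu'}^\nu$ under the hypothesis of the LPP conjecture.
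\end{cor}

\begin{proof}
By Lemma~\ref{GT}, the integer points of shape $\lambda$ with $f^{\trop}\le0$ are the Gelfand--Tsetlin patterns with top row $\lambda$, and the tropical diagonal is the weight of the pattern, read backwards. So their generating function is $s_\lambda$.

The tropicalization of $\Phi_{\lambda\mu}$ is a bijection on integer points which adds weights. Tropicalizing~\eqref{NF}, we see that $x_1$ and $x_2$ are both patterns if and only if $x$ is a pattern and $(g,r)$ obeys the displayed inequalities. Hence $s_\lambda s_\mu=\sum_\nu N_\nu s_\nu$, where $N_\nu$ is the stated count. Finally, $C_0^{\trop}$ and $C_{ab}^{\trop}$ involve the weights only through $\pi$, and the LPP hypothesis says that none of the minima decreases.
\end{proof}

\section{Two strengthenings which fail}\label{SecFail}

\begin{example}\label{qFails}
Let $P_\lambda=P_\lambda(q,0)$ be the $q$-Whittaker polynomial in four variables. The partitions
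\[ (\lambda,\mu)=(2210,\ 1000),\qquad(\lambda',\mu')=(2110,\ 1100) \]
satisfy the LPP hypothesis. We have $P_{1000}=e_1$ and $P_{1100}=e_2$. The Pieri rule~\cite[VI.6.24]{Mac} at $t=0$ says the following. If $\nu/\rho$ is a vertical strip of size $k$, then the coefficient of $P_\nu$ in $e_kP_\rho$ is $\prod(1-q^{\rho_i-\rho_{i+1}})$, over the $i$ with $\nu_i=\rho_i$ and $\nu_{i+1}>\rho_{i+1}$. So the coefficient of $P_{2211}$ in $P_{\lambda'}P_{\mu'}-P_\lambda P_\mu$ is
\[ (1-q)^2-(1-q)=-q(1-q). \]
This is negative for all $0<q<1$.
\end{example}

\begin{example}
Speyer asks~\cite[Section 2]{Sp} whether $F(\lambda):=c_{\lambda,\pi-\lambda}^\nu$ is $L$-log-concave for fixed $\pi$ and $\nu$. This would require $F(\alpha)F(\beta)\le F(\alpha\wedge\beta)F(\alpha\vee\beta)$, where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum. Take
\[ \pi=(15,10,5,0),\qquad\nu=(13,9,6,2),\qquad\alpha=(2,2,1,0),\qquad\beta=(3,1,1,0). \]
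For $\lambda=\alpha$ and for $\lambda=\beta$, the skew shape $\nu/(\pi-\lambda)$ consists of rows of lengths $1,2,2$ with no column in common. Its Schur function is $h_1h_2^2$, which contains $s_{221}$ and $s_{311}$ once each. So $F(\alpha)=F(\beta)=1$. For $\lambda=\alpha\wedge\beta=(2,1,1,0)$, the skew Schur function is $h_2^2$, which does not contain $s_{211}$. So $F(\alpha\wedge\beta)=0$, and the answer is no.
\end{example}

\end{document}
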